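\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{itheorem}{\sc Theorem}
\newtheorem{icoroll}[itheorem]{\sc Corollary}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Alg}{\mathscr{A}lg}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\ord}[1]{\langle #1\rangle}
\newcommand{\rD}{\overline{\Delta}}

\title{\sc Leinster monoids, half-shuffles, and the generalized Deligne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

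\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Shoikhet proved that a \emph{graded} Leinster monoid $X$ in dg algebras over a field of characteristic $0$ functorially determines a $B_\infty$-algebra whose $A_\infty$ part is quasi-isomorphic to the first component $X_1$. We give a short proof, which needs no grading and works over any commutative ring. The point is that the bar-complex of $X$ is a dg bialgebra which is \emph{already cofree} as a coalgebra. Its primitive elements therefore form, after a shift, a $B_\infty$-algebra. This is a brace algebra, and it contains $X_1$ as a quasi-isomorphic dg subalgebra.}
\end{center}}

\section*{Introduction}

Subsections \ref{s01} and \ref{s02} describe the problem and the earlier work on it. The results are stated in Subsection \ref{s03}, and the method is explained in Subsection \ref{s04}.

\subsection{}\label{s01}
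The Hochschild cochains of an associative algebra $A$ carry the cup-product and the brace operations [GJ], [GV]. The operad generated by these operations is a model for the chain operad $C_\bullet(E_2,\kk)$ of little discs [MS], [BF]. This is one of the solutions of the classical Deligne conjecture.

The Hochschild complex computes the derived endomorphisms of the unit in the monoidal category of $A$-bimodules. The generalized Deligne conjecture asks for the same structure on $\RHom_{\mathscr A}(e,e)$, where $e$ is the unit of a more general monoidal abelian category $\mathscr A$.

\subsection{}\label{s02}
Following the non-linear argument of Kock and To\"en [KT], Shoikhet solved this problem in two steps. In [Sh1], he realized $\RHom_{\mathscr A}(e,e)$ as the first component of a Leinster monoid [Le], that is, a weak monoid, in the category $\Alg(\kk)$ of dg algebras. The second step is the Main Theorem of [Sh2]. It concerns \emph{graded} Leinster monoids, in which the degree on the $n$-th component is refined to a $\mathbb Z^n$-grading.

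\begin{itheorem}[{[Sh2], Theorems 5.1 and 5.4}]\label{shoikhet}
Let $\kk$ be a field of characteristic $0$. There is a functor from graded Leinster monoids $X$ in $\Alg(\kk)$ to $B_\infty$-algebras which takes weak equivalences to quasi-isomorphisms, and whose value at $X$ is quasi-isomorphic to $X_1$ as an $A_\infty$-algebra. The same holds with $C_\bullet(E_2,\kk)$-algebras in place of $B_\infty$-algebras.
\end{itheorem}

The proof in [Sh2] is the only explicit one we know, and it leaves open whether an explicit construction exists without the grading. An abstract $E_2$-structure can be obtained from Lurie's additivity theorem [Lu, Theorem 5.1.2.2], at the cost of the theory of $\infty$-operads and a subsequent rectification. Lowen and Van den Bergh [LV] construct a $B_\infty$-model of $\RHom_{\mathscr A}(e,e)$ from a projective resolution of $e$. Their method bypasses Leinster monoids and does not address Theorem \ref{shoikhet}.

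\subsection{From Leinster monoids to brace algebras}\label{s03}
We give a short proof of the following stronger statement. The definitions are recalled in Section \ref{sdefs}.

\begin{itheorem}[proven as Theorems \ref{main} and \ref{discs}]\label{intromain}
Let $\kk$ be a commutative ring and $X$ a Leinster monoid in $\Alg(\kk)$, with colax maps $\beta_{a,b}\colon X_{a+b}\to X_a\otimes X_b$. Then
$$
\Y(X)=\bigoplus_{n\ge1}\Bigl(\,\bigcap_{0<a<n}\ker\beta_{a,n-a}\Bigr)[n-1]
$$
is a brace algebra, and in particular a $B_\infty$-algebra, functorially in $X$. The inclusion of the first summand $X_1\to\Y(X)$ is a quasi-isomorphism of dg algebras, and $\Y$ takes weak equivalences to quasi-isomorphisms. If $\kk$ is a field of characteristic $0$, the $C_\bullet(E_2,\kk)$ form of Theorem \ref{shoikhet} also holds for all Leinster monoids.
\end{itheorem}

Let $\kk$ be a field of characteristic $0$, and let $\mathscr A$ be an essentially small $\kk$-linear monoidal abelian category satisfying the weak compatibility condition of [Sh1, Definition 5.1]. The main result of [Sh1] provides a Leinster monoid in $\Alg(\kk)$ whose first component is the Yoneda dg algebra $\RHom_{\mathscr A}(e,e)$. Theorem \ref{intromain} applies to it directly, with no need to construct a grading.

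\begin{icoroll}[generalized Deligne conjecture]
For such $\mathscr A$, there is a brace algebra whose underlying dg algebra is quasi-isomorphic to $\RHom_{\mathscr A}(e,e)$.
\end{icoroll}

\subsection{The techniques}\label{s04}
Like [Sh2], we start from the bar-complex $B=\bigoplus_n X_n[n]$, which the shuffle product of [EM] makes into a dg bialgebra. Shoikhet then passes to the cobar-complex of $B$. He equips it with the braces of Tamarkin and Kadeishvili [Kad], computes its cohomology by a version of bar-cobar duality, and connects it with $X_1$ by an explicit $A_\infty$ morphism.

All these steps can be omitted. A $B_\infty$-algebra is by definition a dg bialgebra with a cofree underlying coalgebra, and $B$ itself is one. To see this, we keep only the shuffles in which the last letter comes from the second factor. Iterating this half-shuffle identifies $B$ with the tensor coalgebra on its primitive elements. For $n\ge2$, the primitives in $X_n$ form a direct summand on which the quasi-isomorphism $\beta_{1,n-1}$ vanishes. So they are acyclic, and only $X_1$ contributes to the cohomology.

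A second, more modest, simplification concerns signs. We realize the shift $[n]$ as multiplication by $n$ odd variables. The Koszul rule then produces every sign, and the $\mathbb Z^n$-grading is not needed.

The algebra of half-shuffles is not ours. It is Loday's theory of dendriform algebras [Lo]. Ronco [R1] and Chapoton [Ch1] proved that connected dendriform bialgebras are cofree and that their primitives carry braces. Lemma \ref{projector} and Theorem \ref{cofree} are a case of their result, reproved here in a few lines, and the projector is Ronco's. Dendriform bialgebras are built from products indexed by shuffles in [R2]. For the third product $\bullet$ used below, see [Ch2] and [BR]; the latter relates a product of this kind to Gerstenhaber--Voronov structures on primitives. The dg coalgebra of an ungraded Leinster monoid appears in [P, Appendix B], cf.\ [Le, Section 3.5]. A related rectification, for colax functors equipped with additional multiplications, is due to Lowen and Mertens [LM].

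Our contribution is the observation that the bar-complex of every Leinster monoid in dg algebras has this structure, and that its primitives are a model for $X_1$.

\subsection{Organization of the paper}
Section \ref{sdefs} recalls the definitions. Section \ref{sbar} introduces the bar-complex and lists the identities between its operations. In Section \ref{sprim} we prove that it is cofree and compute the cohomology of its primitives. Theorem \ref{intromain} is deduced in Section \ref{smain}. The only computation, the check of the identities of Section \ref{sbar}, is postponed to Section \ref{scomp}.

The construction of the brace algebra is self-contained. External results enter the proof only in Subsection \ref{sdiscs}, where, as in [Sh2], we use the known comparison between braces and little discs.

\section{Leinster monoids and $B_\infty$-algebras}\label{sdefs}

Unless stated otherwise, $\kk$ is a commutative ring. Complexes are $\mathbb Z$-graded, differentials have degree $+1$, and $|x|$ is the degree of $x$. Tensor products of maps and of algebras obey the Koszul sign rule. The category $\Alg(\kk)$ consists of unital dg algebras and unital maps; see Remark \ref{units}.

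\subsection{Leinster monoids}
Let $\Delta_+$ be the category of the ordered sets $\ord n=\{1<\dots<n\}$, $n\ge0$, and non-decreasing maps. It is monoidal under concatenation $\sqcup$. By Joyal duality, it is the category denoted $\Delta_0^{\mathrm{opp}}$ in [Sh2].

\begin{defn}\label{leinster}
A \emph{Leinster monoid} in $\Alg(\kk)$ is a functor $X\colon\Delta_+\to\Alg(\kk)$, written $\ord n\mapsto X_n$, $f\mapsto f_*$, with $X_0=\kk$, together with dg algebra maps $\beta_{a,b}\colon X_{a+b}\to X_a\otimes X_b$ such that:
\begin{itemize}
\item[(L1)] $\beta_{a',b'}\circ(f\sqcup g)_*=(f_*\otimes g_*)\circ\beta_{a,b}$ for all $f\colon\ord a\to\ord{a'}$ and $g\colon\ord b\to\ord{b'}$;
\item[(L2)] $(\beta_{a,b}\otimes\id)\beta_{a+b,c}=(\id\otimes\beta_{b,c})\beta_{a,b+c}$, and $\beta_{0,n}=\beta_{n,0}=\id$;
\item[(L3)] every $\beta_{a,b}$ is a quasi-isomorphism.
\end{itemize}
A morphism is a natural transformation commuting with $\beta$. It is a \emph{weak equivalence} if its components are quasi-isomorphisms.
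\end{defn}

For $1\le i<n$, let $f_i\colon\ord n\to\ord{n-1}$ be the surjection which glues $i$ and $i+1$, and put $F_i=(f_i)_*$. Then $F_iF_j=F_{j-1}F_i$ for $i<j$.

\begin{remark}\label{units}
The normalization $X_0=\kk$ is the standing convention of [Sh2]. Unitality is implicit there: the proof in [Sh2, Section 10.2] uses the image $e_n\in X_n$ of $1\in X_0$ as a unit. Some such condition is necessary. Indeed, let $A\neq\kk$ be an augmented algebra over a field, and give $X_n=A^{\otimes n}$ the non-unital product $xy=\varepsilon(y)x$, where $\varepsilon$ is the augmentation. All the other axioms hold. However, $X_1$ is not commutative, whereas the cohomology of a $B_\infty$-algebra is.

Over a field, it suffices that $e_1$ be a unit of $H^\bullet(X_1)$. Each $e_n$ is then an idempotent cocycle representing the unit of $H^\bullet(X_n)\cong H^\bullet(X_1)^{\otimes n}$, and the structure maps preserve these idempotents. Hence the algebras $e_nX_ne_n$ form a Leinster monoid in our sense, naturally weakly equivalent to $X$.
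\end{remark}

\subsection{$B_\infty$-algebras and brace algebras}
For a graded module $V$, let $T^c(V)=\bigoplus_{r\ge0}V^{\otimes r}$ be the cofree conilpotent coalgebra, with the deconcatenation coproduct. Let $\pr\colon T^c(V)\to V$ be the projection.

\begin{defn}[{[GJ], [GV]}]\label{binfty}
A \emph{$B_\infty$-algebra} is a graded module $Y$ together with a differential $D$ and a product $*$ which make the coalgebra $T^c(V)$, $V=Y[1]$, a dg bialgebra with unit $1\in V^{\otimes0}$. Denote by
$$
m_r\colon V^{\otimes r}\to V,\qquad m_{r,t}\colon V^{\otimes r}\otimes V^{\otimes t}\to V
$$
the components of $\pr\circ D$ and $\pr\circ *$. We call $Y$ a \emph{brace algebra} (a homotopy G-algebra in [GV]) if $m_r=0$ for $r\ge3$ and $m_{r,t}=0$ for $r\ge2$.
\end{defn}

The maps $m_r$ form the underlying $A_\infty$ structure of $Y$. For a brace algebra, this is a dg algebra structure. With $s\colon Y\to V$ the shift map, it is given by
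\begin{equation}\label{shift}
m_1(su)=-s(du),\qquad m_2(su\otimes sv)=(-1)^{|u|}s(uv).
\end{equation}

\section{The bar-complex of a Leinster monoid}\label{sbar}

From now on, $X$ is a Leinster monoid in $\Alg(\kk)$.

\subsection{Odd variables}
Consider the dg algebras
$$
\widetilde X_n=\Lambda[\xi_1,\dots,\xi_n]\otimes X_n,\qquad |\xi_i|=-1,\quad d\xi_i=0,
$$
where $\Lambda$ denotes the exterior algebra. Extend the structure maps of $X$ to maps of dg algebras by
$$
f_*\xi_i=\xi_{f(i)},\qquad
\beta_{a,b}\,\xi_i=\begin{cases}\xi_i\otimes1,& i\le a,\\ 1\otimes\xi_{i-a},& i>a.\end{cases}
$$
The identities (L1) and (L2) hold on each $\xi_i$, so they hold for $\widetilde X$. Let $\partial_i$ be the odd derivation $\partial/\partial\xi_i$ of $\widetilde X_n$, vanishing on $X_n$, and put $\delta_i=F_i\partial_i$ for $1\le i<n$.

The \emph{bar-complex} of $X$ is
$$
B=\bigoplus_{n\ge0}B_n,\qquad B_n=\xi_1\cdots\xi_n\,X_n\subset\widetilde X_n .
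$$
Thus $(B_n,d)\cong X_n[n]$. We call $n$ the \emph{weight}, and put $B_+=\bigoplus_{n\ge1}B_n$. The coproduct and the differential of $x\in B_n$ are
\begin{equation}
\Delta x=\sum_{a+b=n}\beta_{a,b}\,x,\qquad Dx=dx+\sum_{i=1}^{n-1}\delta_ix .
\end{equation}
Note that $D$ preserves $B_+$. For $x\in B_+$, we write the reduced coproduct as
$$
\rD x=\Delta x-x\otimes1-1\otimes x=\sum x'\otimes x''\ \in B_+\otimes B_+ .
$$
Let $P=\ker\rD\subset B_+$ be the module of \emph{primitive} elements. Then $P=\bigoplus_{n\ge1}P_n$, where $P_n\subset B_n$ is the common kernel of the maps $\beta_{a,n-a}$, $0<a<n$. In particular, $P_1=B_1$.

\begin{remark}
If $u\in X_n$ and $\beta_{a,b}u=\sum u^{(1)}\otimes u^{(2)}$, then
$$
\beta_{a,b}(\xi_1\cdots\xi_nu)=\sum(-1)^{b|u^{(1)}|}\,\xi_1\cdots\xi_au^{(1)}\otimes\xi_1\cdots\xi_bu^{(2)} .
$$
This sign involves only the ordinary degree. In [Sh2, Section 3.3] the coproduct is taken without it, and the $\mathbb Z^n$-grading serves to correct the differential instead.
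\end{remark}

\subsection{Shuffles and half-shuffles}
For $x\in\widetilde X_a$ and an $a$-element subset $I\subset\ord n$, let $x_I\in\widetilde X_n$ be the image of $x$ under the increasing injection $\ord a\to\ord n$ with image $I$.

Let $x\in B_a$, $y\in B_b$ and $n=a+b$. A \emph{shuffle} is a pair $(I,J)$ of complementary subsets of $\ord n$, with $a$ and $b$ elements respectively. The product $x_Iy_J$, taken in $\widetilde X_n$, lies in $B_n$. Put
\begin{equation}
x*y=\sum_{(I,J)}x_Iy_J .
\end{equation}
For $a,b\ge1$, we also use the following sums over subsets of the set of shuffles:
\begin{equation}
x\succ y=\sum_{n\in J}x_Iy_J,\qquad
x\prec y=\sum_{n\in I}x_Iy_J,\qquad
x\bullet y=\sum_{n-1\in I,\ n\in J}\delta_{n-1}(x_Iy_J).
\end{equation}
These three operations take values in $B_+$, and $x*y=x\succ y+x\prec y$.

\begin{prop}\label{identities}
The bar-complex $(B,D,*,\Delta)$ is a dg bialgebra. For $x,y,z\in B_+$ and $p\in P$, one has
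\begin{align}
x\succ(y\succ z)&=(x*y)\succ z,\label{i1}\\
(x\succ y)\prec z&=x\succ(y\prec z),\label{i2}\\
\rD(x\succ p)&=x\otimes p+\textstyle\sum x'\otimes(x''\succ p),\label{i3}\\
D(x\succ y)&=Dx\succ y+(-1)^{|x|}\,x\succ Dy+x\bullet y,\label{i4}\\
(x\succ y)\bullet z&=(-1)^{|x|}\,x\succ(y\bullet z).\label{i5}
\end{align}
\end{prop}

The proof is the usual argument for the shuffle product, keeping track of the position of the last letter. It is written out in Section \ref{scomp}.

\section{The primitive elements of the bar-complex}\label{sprim}

\subsection{The bar-complex is cofree}
Define $\pi\colon B_+\to B_+$, by induction on the weight, through the equation
\begin{equation}\label{defpi}
x=\pi x+\sum x'\succ\pi x'' ,
\end{equation}
and extend it by zero to $B_0$. The map $\pi$ preserves the weight and the degree. It commutes with the inner differential $d$, because $\rD$ and $\succ$ do.

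\begin{lemma}\label{projector}
The map $\pi$ is a projector onto $P$, and $\pi(x\succ y)=0$ for all $x,y\in B_+$.
\end{lemma}

\begin{proof}
By \eqref{defpi}, $\pi$ is the identity on $P$. We show that $\pi x\in P$ by induction on the weight of $x$. Write $\sum x'\otimes x''\otimes x'''$ for the iterated reduced coproduct. The elements $\pi x''$ are primitive by induction, so \eqref{i3} gives
$$
\rD\Bigl(\sum x'\succ\pi x''\Bigr)=\sum x'\otimes\pi x''+\sum x'\otimes(x''\succ\pi x''')=\sum x'\otimes x''=\rD x .
$$
The middle equality is \eqref{defpi}, applied to the second tensor factor. Hence $\rD\pi x=0$.

For $p\in P$, formulas \eqref{defpi} and \eqref{i3} give
$$
\pi(x\succ p)=x\succ p-x\succ\pi p-\sum x'\succ\pi(x''\succ p).
$$
The first two terms cancel, and the sum vanishes by induction on the weight of $x$. The case of an arbitrary $y$ follows, since by \eqref{defpi} and \eqref{i1}
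\[
x\succ y=x\succ\pi y+\sum(x*y')\succ\pi y'' .\qedhere
\]
\end{proof}

\begin{theorem}\label{cofree}
The map $\Phi\colon T^c(P)\to B$ given by $\Phi(1)=1$, $\Phi(p)=p$ and
$$
\Phi(p_1\otimes\dots\otimes p_r)=\Phi(p_1\otimes\dots\otimes p_{r-1})\succ p_r,\qquad r\ge2,
$$
is an isomorphism of graded coalgebras, and $\pi\Phi=\pr$.
\end{theorem}

\begin{proof}
It is a map of coalgebras by \eqref{i3} and induction on $r$. It is surjective by \eqref{defpi} and induction on the weight. Lemma \ref{projector} gives $\pi\Phi=\pr$. Let $\Delta^{(r)}$ denote the iterated coproduct with $r$ factors, which is the counit for $r=0$. Then
$$
\pi^{\otimes r}\circ\Delta^{(r)}\circ\Phi=\pr^{\otimes r}\circ\Delta^{(r)}
$$
is the projection of $T^c(P)$ onto $P^{\otimes r}$. As this holds for every $r$, the map $\Phi$ is injective.
\end{proof}

\subsection{The cohomology of the primitives}
Being a coderivation, $D$ preserves $P$. On $P_1$ it coincides with $d$. The next proposition is the only place where (L3) is used.

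\begin{prop}\label{acyclic}
The inclusion $(P_1,d)\to(P,D)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The complex $P$ is the increasing union of the subcomplexes $P_1\oplus\dots\oplus P_n$, with successive quotients $(P_n,d)$. So it suffices to show that $(P_n,d)$ is acyclic for $n\ge2$.

Let $p\in P_n$ with $dp=0$. By (L3), the map $\beta_{1,n-1}\colon B_n\to B_1\otimes B_{n-1}$ is a quasi-isomorphism with respect to $d$. It sends $p$ to $0$, so $p=dx$ for some $x\in B_n$. Then $p=\pi p=d(\pi x)$, and $\pi x\in P_n$.
\end{proof}

\section{A proof of Theorem \ref{intromain}}\label{smain}

\subsection{The brace algebra $\Y(X)$}

\begin{theorem}\label{main}
Let $X$ be a Leinster monoid in $\Alg(\kk)$, and put $\Y(X)=P[-1]$. Then:
\begin{itemize}
\item[(i)] $\Y(X)$ is a brace algebra;
\item[(ii)] the inclusion $X_1=P_1[-1]\to\Y(X)$ is a quasi-isomorphism of dg algebras;
\item[(iii)] $\Y$ is a functor to brace algebras and their strict morphisms, and it takes weak equivalences to quasi-isomorphisms.
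\end{itemize}
\end{theorem}

\begin{proof}
(i): Transport $D$ and $*$ from $B$ to $T^c(P)$ along $\Phi$. By Proposition \ref{identities} and Theorem \ref{cofree}, this is a $B_\infty$ structure on $P[-1]$. Its components are obtained by computing in $B$ and applying $\pi$. Recall that $\pi$ kills $B_+\succ B_+$.

For $r\ge2$, the module $\Phi(P^{\otimes r})$ is spanned by elements of the form $x\succ y$ with $x,y\in B_+$. For $z\in B_+$, identity \eqref{i2} gives
$$
(x\succ y)*z=(x\succ y)\succ z+x\succ(y\prec z)\ \in\ker\pi .
$$
Also $(x\succ y)*1\in\ker\pi$. Thus $m_{r,t}=0$.

For $r\ge3$, the module $\Phi(P^{\otimes r})$ is spanned by elements of the form $(x\succ y)\succ z$ with $x,y,z\in B_+$. By \eqref{i4} and \eqref{i5},
$$
\pi D\bigl((x\succ y)\succ z\bigr)=\pi\bigl((x\succ y)\bullet z\bigr)=(-1)^{|x|}\pi\bigl(x\succ(y\bullet z)\bigr)=0 .
$$
Thus $m_r=0$.

(ii): For $u\in X_1$ we identify $su$ with $\xi_1u\in P_1$. We have $m_1=D|_P$, so $m_1(\xi_1u)=-\xi_1du$. By \eqref{i4},
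$$
m_2(\xi_1u\otimes\xi_1v)=\pi(\xi_1u\bullet\xi_1v)=F_1\partial_1\bigl(\xi_1u_{\{1\}}\,\xi_2v_{\{2\}}\bigr)=u\,\xi_1v=(-1)^{|u|}\xi_1uv .
$$
In view of \eqref{shift}, the inclusion respects the differentials and the products. It is a quasi-isomorphism by Proposition \ref{acyclic}.

(iii): A morphism of Leinster monoids induces a map of bar-complexes commuting with $D$, $\Delta$, $*$ and $\succ$. This map preserves primitives and commutes with $\Phi$, so its restriction to $P$ commutes with all $m_r$ and $m_{r,t}$. The last claim follows from (ii), since the inclusion $X_1\to\Y(X)$ is natural.
\end{proof}

\begin{example}
For $p,q\in P_1$, formula \eqref{defpi} gives
$$
m_{1,1}(p\otimes q)=\pi(p*q)=p_{\{2\}}q_{\{1\}}-(-1)^{|p||q|}q_{\{1\}}p_{\{2\}}\ \in P_2 .
$$
So the first brace is the commutator of the two copies of $X_1$ inside $X_2$. If $\beta_{1,1}$ is an isomorphism, it vanishes, and one recovers the Eckmann--Hilton argument.
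\end{example}

\subsection{The little discs operad}\label{sdiscs}
In this subsection, $\kk$ is a field of characteristic $0$, and operads are considered in arities $\ge1$. Put $\mathscr C_n=C_\bullet(E_n,\kk)$, and let $\mathscr S_1\subset\mathscr S_2$ be the first two terms of the filtration of the McClure--Smith sequence operad. We use the following known facts.

\begin{itemize}
\item[(a)] Brace algebras are the algebras over $\mathscr S_2$. The suboperad $\mathscr S_1$ is the associative operad, and it acts through the underlying dg algebra. See [GV], [MS, Section 4], [BF, Section 1.6], and [Y, Section 1] for this formulation.
\item[(b)] The morphisms of dg operads $\mathscr S_1\to\mathscr S_2$ and $\mathscr C_1\to\mathscr C_2$ are connected by a zig-zag of quasi-isomorphisms in the category of arrows. Indeed, both are so connected with the inclusion of the first two filtration terms of the Barratt--Eccles operad. See [BF, Section 1.6] and [Be], or the summary in the Prologue of [F].
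\item[(c)] Dg operads form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections [H].
\end{itemize}

Let $A_\infty\to\mathscr S_1$ be the standard cofibrant resolution. Factor $A_\infty\to\mathscr S_2$ into a cofibration $A_\infty\to\mathscr G$ followed by a quasi-isomorphism. In the projective model structure on arrows, $A_\infty\to\mathscr G$ is cofibrant and every object is fibrant. Hence (b) yields a commutative diagram whose horizontal maps are quasi-isomorphisms:
\begin{equation}\label{square}
\begin{CD}
\mathscr S_1@<<<A_\infty@>>>\mathscr C_1\\
@VVV@VVV@VVV\\
\mathscr S_2@<<<\mathscr G@>>>\mathscr C_2
\end{CD}
\end{equation}
We fix it once and for all. It defines the underlying $A_\infty$-algebra of a $\mathscr C_2$-algebra.

\begin{theorem}\label{discs}
There is a functor $\Y'$ from Leinster monoids in $\Alg(\kk)$ to $C_\bullet(E_2,\kk)$-algebras such that the underlying $A_\infty$-algebra of $\Y'(X)$ is naturally quasi-isomorphic to $X_1$. It takes weak equivalences to quasi-isomorphisms.
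\end{theorem}

\begin{proof}
By Theorem \ref{main} and (a), $Y=\Y(X)$ is an $\mathscr S_2$-algebra, hence a $\mathscr G$-algebra. We apply the usual change of operads, denoting an operad and its free algebra monad by the same letter. For $\mathscr O=\mathscr G$ or $\mathscr C_2$, let $R_{\mathscr O}(Y)$ be the direct sum total complex of the simplicial $\mathscr O$-algebra $[r]\mapsto\mathscr O\mathscr G^r(Y)$. It is an $\mathscr O$-algebra through the Eilenberg--MacLane map. Put $\Y'(X)=R_{\mathscr C_2}(Y)$. There are natural maps
$$
X_1\longrightarrow Y\longleftarrow R_{\mathscr G}(Y)\longrightarrow R_{\mathscr C_2}(Y).
$$
The first is a map of dg algebras and the other two are maps of $\mathscr G$-algebras. By \eqref{square}, all three are strict maps of $A_\infty$-algebras.

The first map is a quasi-isomorphism by Theorem \ref{main}(ii), and the second by the extra degeneracy. The third is a quasi-isomorphism in each simplicial degree, because taking coinvariants of a symmetric group is exact in characteristic $0$. The claim on weak equivalences follows by naturality.
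\end{proof}

Theorems \ref{main} and \ref{discs} together give Theorem \ref{intromain}. Theorem \ref{shoikhet} follows by forgetting the grading.

\section{A proof of Proposition \ref{identities}}\label{scomp}

All elements below have a definite degree and weight, and $n$ is the sum of the weights of the arguments.

\subsection{The products}
The maps $x\mapsto x_I$ are unital algebra maps, compatible with composition of injections. Hence $1\in B_0$ is a unit for $*$, and
$$
(x*y)*z=\sum x_Iy_Jz_K=x*(y*z),
$$
where $(I,J,K)$ runs over the partitions of $\ord n$ into three subsets of the appropriate sizes. Each side of \eqref{i1} is the sum of the terms with $n\in K$. Each side of \eqref{i2} is the sum of the terms with $n\in J$.

\subsection{The coproduct}
By (L2), $\Delta$ is coassociative, with counit the projection $B\to B_0=\kk$. The counit is multiplicative, and $\Delta1=1\otimes1$.

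A shuffle $(I,J)$ of $\ord n$, together with a splitting $\ord n=\ord k\sqcup\ord l$, is the same as a pair of shuffles $(I_1,J_1)$ of $\ord k$ and $(I_2,J_2)$ of $\ord l$. Write $\beta_{\#I_1,\#I_2}\,x=\sum x^{(1)}\otimes x^{(2)}$. By (L1),
$$
\beta_{k,l}(x_I)=\sum x^{(1)}_{I_1}\otimes x^{(2)}_{I_2},
$$
and similarly for $y_J$. Since $\beta_{k,l}$ is an algebra map,
\begin{equation}\label{cut}
\beta_{k,l}(x_Iy_J)=\sum(-1)^{|x^{(2)}||y^{(1)}|}\;x^{(1)}_{I_1}y^{(1)}_{J_1}\otimes x^{(2)}_{I_2}y^{(2)}_{J_2}.
\end{equation}
Summing over all shuffles and splittings, we get $\Delta(x*y)=\Delta x*\Delta y$.

For \eqref{i3}, take $y=p$ and sum \eqref{cut} over $k,l\ge1$ and the shuffles with $n\in J$. The last condition means $l\in J_2$. Since $J_2\ne\varnothing$ and $p$ is primitive, only the terms with $J_1=\varnothing$ survive. The one with $I_2=\varnothing$ is $x\otimes p$, and the others add up to $\sum x'\otimes(x''\succ p)$.

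\subsection{The differential}
Put $\delta=\sum_i\delta_i$, so that $D=d+\delta$. For $u\in X_n$,
$$
\delta_i(\xi_1\cdots\xi_nu)=(-1)^{i-1}\xi_1\cdots\xi_{n-1}F_iu .
$$
The relations between the $F_i$ therefore give $\delta^2=0$. Each $\delta_i$ anticommutes with $d$, so $D^2=0$.

All structure maps of $\widetilde X$ are maps of dg algebras. Thus $d$ is a coderivation of $\Delta$ and a derivation of $*$ and $\succ$, and it remains to deal with $\delta$. By (L1) and the definition of $\beta$ on the odd variables, for $k+l=n-1$ one has
$$
\beta_{k,l}\,\delta_i=\begin{cases}(\delta_i\otimes\id)\,\beta_{k+1,l},& i\le k,\\ (\id\otimes\delta_{i-k})\,\beta_{k,l+1},& i>k.\end{cases}
$$
Summing over $k$ and $i$, we see that $\delta$ is a coderivation.

For the Leibniz rule, fix a shuffle $(I,J)$ and $1\le i<n$, and put $\bar I=f_i(I)$, $\bar J=f_i(J)$. There are three cases.

\smallskip
\emph{Case 1: $i,i+1\in I$.} Let $i$ be the $r$-th element of $I$. Then $\partial_i(x_Iy_J)=(\partial_rx)_I\,y_J$, and applying the algebra map $F_i$ gives
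$$
\delta_i(x_Iy_J)=(\delta_rx)_{\bar I}\;y_{\bar J}.
$$
The assignment $(I,J,i)\mapsto(\bar I,\bar J,r)$ is a bijection onto the set of triples indexing the terms of $\delta x*y$. Its inverse doubles the $r$-th element of $\bar I$. So these terms add up to $\delta x*y$.

\smallskip
\emph{Case 2: $i,i+1\in J$.} Let $i$ be the $r$-th element of $J$. In the same way,
\begin{equation}\label{case2}
\delta_i(x_Iy_J)=(-1)^{|x|}\,x_{\bar I}\,(\delta_ry)_{\bar J},
\end{equation}
and these terms add up to $(-1)^{|x|}x*\delta y$.

\smallskip
\emph{Case 3: $i$ and $i+1$ lie in different subsets.} Write $x=\xi_1\cdots\xi_au$ and $y=\xi_1\cdots\xi_bv$. Then
$$
x_Iy_J=(-1)^{b|u|}\,\xi_I\xi_J\,u_Iv_J,
$$
where $\xi_I$ and $\xi_J$ are the products of the variables indexed by $I$ and $J$, in increasing order. Exchange $i$ and $i+1$ between $I$ and $J$. This changes the sign of $\xi_I\xi_J$. It does not change $F_i(u_Iv_J)$, because $f_i(i)=f_i(i+1)$. So the terms $\delta_i(x_Iy_J)$ of this type cancel in pairs.

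\smallskip
Hence $D$ is a derivation of $*$, and $B$ is a dg bialgebra.

For \eqref{i4}, repeat the count with the shuffles such that $n\in J$. In Cases 1 and 2, this condition is equivalent to $n-1\in\bar J$, so these cases contribute $\delta x\succ y+(-1)^{|x|}x\succ\delta y$. In Case 3, the exchange preserves the condition unless $i=n-1$. The unpaired terms are those with $i=n-1\in I$ and $n\in J$, and their sum is $x\bullet y$.

Finally, by the definitions,
$$
(x\succ y)\bullet z=\sum_{n-1\in J,\ n\in K}\delta_{n-1}(x_Iy_Jz_K).
$$
Both $n-1$ and $n$ lie in $M=J\cup K$. For a fixed $M$, formula \eqref{case2} for the shuffle $(I,M)$ shows that the corresponding terms add up to $(-1)^{|x|}x_{\bar I}\,(y\bullet z)_{\bar M}$. The pair $(\bar I,\bar M)$ runs over all shuffles of $\ord{n-1}$ with $n-1\in\bar M$, which gives \eqref{i5}.
\qed

{\small
\begin{thebibliography}{Kad}

\bibitem[Be]{Be} C.~Berger, Op\'erades cellulaires et espaces de lacets it\'er\'es, \emph{Ann. Inst. Fourier} 46 (1996), 1125--1157.

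\bibitem[BF]{BF} C.~Berger, B.~Fresse, Combinatorial operad actions on cochains, \emph{Math. Proc. Cambridge Philos. Soc.} 137 (2004), 135--174; arXiv:math/0109158.

\bibitem[BR]{BR} E.~Burgunder, M.~Ronco, Tridendriform structure on combinatorial Hopf algebras, \emph{J. Algebra} 324 (2010), 2860--2883; arXiv:0910.0403.

\bibitem[Ch1]{Ch1} F.~Chapoton, Un th\'eor\`eme de Cartier--Milnor--Moore--Quillen pour les big\`ebres dendriformes et les alg\`ebres braces, \emph{J. Pure Appl. Algebra} 168 (2002), 1--18; arXiv:math/0005253.

\bibitem[Ch2]{Ch2} F.~Chapoton, Op\'erades diff\'erentielles gradu\'ees sur les simplexes et les permuto\`edres, \emph{Bull. Soc. Math. France} 130 (2002), 233--251; arXiv:math/0102172.

\bibitem[EM]{EM} S.~Eilenberg, S.~MacLane, On the groups $H(\Pi,n)$, I, \emph{Ann. of Math.} 58 (1953), 55--106.

\bibitem[F]{F} B.~Fresse, Koszul duality of $E_n$-operads, \emph{Selecta Math.} 17 (2011), 363--434; arXiv:0904.3123.

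\bibitem[GJ]{GJ} E.~Getzler, J.~D.~S.~Jones, Operads, homotopy algebra and iterated integrals for double loop spaces, arXiv:hep-th/9403055.

\bibitem[GV]{GV} M.~Gerstenhaber, A.~Voronov, Homotopy G-algebras and moduli space operad, \emph{Internat. Math. Res. Notices} (1995), 141--153.

\bibitem[H]{H} V.~Hinich, Homological algebra of homotopy algebras, \emph{Comm. Algebra} 25 (1997), 3291--3323; erratum, arXiv:math/0309453.

\bibitem[Kad]{Kad} T.~Kadeishvili, On the cobar construction of a bialgebra, \emph{Homology Homotopy Appl.} 7 (2005), 109--122; arXiv:math/0406502.

\bibitem[KT]{KT} J.~Kock, B.~To\"en, Simplicial localization of monoidal structures, and a non-linear version of Deligne's conjecture, \emph{Compos. Math.} 141 (2005), 253--261; arXiv:math/0304442.

\bibitem[Le]{Le} T.~Leinster, Homotopy algebras for operads, arXiv:math/0002180.

\bibitem[LM]{LM} W.~Lowen, A.~Mertens, Frobenius templicial modules and the dg-nerve, arXiv:2005.04778.

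\bibitem[Lo]{Lo} J.-L.~Loday, Dialgebras, in \emph{Dialgebras and related operads}, Lecture Notes in Math. 1763, Springer, 2001, 7--66.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[LV]{LV} W.~Lowen, M.~Van den Bergh, The $B_\infty$-structure on the derived endomorphism algebra of the unit in a monoidal category, arXiv:1907.06026.

\bibitem[MS]{MS} J.~McClure, J.~Smith, Multivariable cochain operations and little $n$-cubes, \emph{J. Amer. Math. Soc.} 16 (2003), 681--704; arXiv:math/0106024.

\bibitem[P]{P} J.~P.~Pridham, The homotopy theory of strong homotopy algebras and bialgebras, arXiv:0908.0116.

\bibitem[R1]{R1} M.~Ronco, Eulerian idempotents and Milnor--Moore theorem for certain non-cocommutative Hopf algebras, \emph{J. Algebra} 254 (2002), 152--172.

\bibitem[R2]{R2} M.~Ronco, Shuffle bialgebras, \emph{Ann. Inst. Fourier} 61 (2011), 799--850; arXiv:math/0703437.

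\bibitem[Sh1]{Sh1} B.~Shoikhet, Differential graded categories and Deligne conjecture, arXiv:1303.2500.

\bibitem[Sh2]{Sh2} B.~Shoikhet, Graded Leinster monoids and generalized Deligne conjecture for 1-monoidal abelian categories, arXiv:1504.02552.

\bibitem[Y]{Y} J.~Young, Brace bar-cobar duality, arXiv:1309.2820.

\end{thebibliography}}

\end{document}
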